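# Optimal Simultaneous Quantum-Classical Communications at High Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optical satellite link can carry classical data and generate a secret key on the same pulses. Existing analyses of such simultaneous quantum-classical communication (SQCC) give the rates of particular protocols. Here we ask: for a given photon budget and classical rate, how much key can *any* protocol deliver? We answer this to leading order in the transmissivity $T$ of a pure-loss link. The optimal key rate is $T[x\ln(1+1/x)+o(1)]$ nats per pulse, where $x$ is the largest thermal photon number that can be sent alongside the classical signal at the required rate. The error term is uniform in the budget and the classical rate. With excess noise, we confine the optimum between the standalone key capacities of two links whose losses differ by an explicit amount that vanishes at high loss. We also give a closed-form key rate that stays linear in $T$ without noiseless amplification. At 60 dB of loss, excess noise 0.03 and one received photon per pulse, it reaches 84% of the repeaterless bound while the same pulses carry 99.97% of the classical capacity.

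## I. Introduction

In SQCC, a weak modulation used for continuous-variable quantum key distribution is superimposed on a classical signal [1], [2]. The scheme suits satellites because both services share one transmitter. Satellite links, however, combine high loss with a limited energy supply.

Zaunders *et al.* [3] addressed both constraints by placing a noiseless linear amplifier (NLA) at the receiver. They obtained key rates proportional to $T$ at arbitrary loss, with classical bit-error rates between 0.475 and 0.498 in their examples. Their dual-measurement receiver removes these errors in the limit of infinite classical displacement. They left open the best combined coding scheme under an energy constraint. Later work has added composable security [4], Gaussian post-selection [5], and the transmission of quantum states alongside the data [6]. These works evaluate specific protocols.

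The known information-theoretic limits do not settle the question. Trade-off coding [7] uses no return channel, and so yields no key for $T\le 1/2$. The classical capacity is known [8], as is the repeaterless key bound [9]. The energy-constrained key capacity was recently found for pure loss [10], [11], and was reduced to a distillation problem for thermal loss [12]. Each of these last results treats one service alone. To our knowledge, no earlier converse shows how much key must be given up for a prescribed classical rate at high loss.

This work makes three contributions.

1. We bound the key rate of arbitrary SQCC encodings, including non-Gaussian and multimode ones, as a function of the classical rate and photon budget. The main tool is a new entropy inequality for attenuated light.
2. We show that coded displacements of a two-mode squeezed vacuum state (TMSVS) meet this bound to leading order on a pure-loss link. This determines the optimal high-loss trade-off.
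3. We derive a closed-form key rate under excess noise, which is achievable together with reliable classical communication at finite energy.

The results are stated in Sections II–IV and derived in the appendices.

## II. Protocol specifications and energy features of coded SQCC

We use a thermal-loss channel $\mathcal N_{T,N_0}$, which has transmissivity $0<T<1$ and adds $N_0$ thermal photons to each output mode. An input-referred excess noise $\varepsilon$, in shot-noise units, corresponds to $N_0=T\varepsilon/2$. Rates are in nats per pulse unless stated otherwise, and

$$g(y)=(y+1)\ln(y+1)-y\ln y .$$

A general protocol on $n$ pulses has three stages.

1. Given a uniformly distributed message $M$, Alice prepares any state of $n$ modes and a private memory, and sends the modes. Their mean photon number, averaged over $M$, is at most $nN$.
2. Bob applies any quantum instrument to the received modes and outputs an estimate of $M$.
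3. Alice and Bob distil a key by local operations and unlimited authenticated two-way public discussion.

Since Bob decodes before the discussion, the message must travel on the optical pulses. Eve holds the purified channel environment, the public transcript and $M$.

A pair $(C,K)$ of message and key rates is achievable if the decoding error and the trace distance from an ideal key both vanish as $n\to\infty$. We write $K^*(C)$ for the largest $K$ such that $(C,K)$ lies in the closure of the achievable pairs.

Let $\mathcal K(T,N_0,x)$ be the standalone two-way secret-key capacity with mean input photon number at most $x$, averaged over pulses and protocol randomness. Let $\Omega_x$ be the state obtained by sending one arm of a TMSVS with $x$ photons per arm. We use three known results.

- **(F1)** For pure loss, $\mathcal K(T,0,x)=f_T(x):=g(x)-g((1-T)x)$ [10], [11]. Reverse hashing on $\Omega_x$ attains this rate [13].
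- **(F2)** For thermal loss, $\mathcal K(T,N_0,x)$ equals the distillable key of $\Omega_x$ [12, Corollary 5].
- **(F3)** If a finite-energy $n$-mode state has entropy $ng(y)$, its output under $\mathcal N_{\eta,N_0}^{\otimes n}$ has entropy at least $ng(\eta y+N_0)$. This is a consequence of the entropy photon-number inequality [14].

Our main pure-loss result needs only (F1).

The classical capacity is $C_{\max}=g(TN+N_0)-g(N_0)$ [8]. Every rate $0\le C<C_{\max}$ defines a unique $x\in(0,N]$ through

$$C=g(TN+N_0)-g(Tx+N_0). \tag{1}$$

The reference protocol spends $x$ photons per pulse on a TMSVS and $N-x$ on displacing it by a codeword. Bob decodes the whole codeword with one collective measurement and undoes the displacement. Reliable decoding barely disturbs the state, so the bit-error noise of [2], [3] does not arise. Appendix A shows that

$$K^*(C)\ge\mathcal K(T,N_0,x). \tag{2}$$

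This construction is superposition coding [15] with the displaced-TMSVS ensemble of [7], followed by key distillation. Our contribution is to show how little any other protocol can gain over it.

## III. Optimal trade-off between classical data and secret key

### A. General bound

Define

$$s(x)=\frac{1}{x\left[(1+Tx)\ln\!\left(1+\frac1{Tx}\right)-1\right]} . \tag{3}$$

This function decreases with $x$. For fixed $x$ it vanishes as $T\to0$.

**Result 1.** *Let $x$ be given by (1), and suppose that $s=s(x)<1-T$. Then*

$$\mathcal K(T,N_0,x)\;\le\;K^*(C)\;\le\;\mathcal K\!\left(\frac{T}{1-s},\,N_0,\,(1-s)x\right). \tag{4}$$

*The upper bound also holds with $x$ replaced throughout by any $y\ge x$ satisfying $s(y)<1-T$.*

The two sides of (4) have the same received signal energy and the same received noise. They differ only in that the link on the right has $-10\log_{10}(1-s)$ dB less loss. For a 60 dB link with $x=32$, this difference is about 0.015 dB.

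The obstacle to a converse is that reliable decoding limits the *entropy* of Bob's state given the message, whereas key-capacity bounds require a limit on *energy*. A state can have little entropy and very large energy. We bridge the two by letting Eve heterodyne a fraction $s$ of the beam and estimate its mean field. Let $W(s)$ be the mean input-referred photon number left after subtracting her estimate.

Appendix B proves the following inequality for every $n$-mode state $\rho$ of bounded photon number, and every $\lambda>1$ with $\lambda T<1$:

$$S\big(\mathcal N_{T,0}^{\otimes n}(\rho)\big)\;\ge\;\kappa(\lambda)\,T\,W(\lambda T),
\qquad
\kappa(\lambda)=\min_{u\in\mathbb R}\left[u+\frac{\lambda u}{e^u-1}\right]. \tag{5}$$

The constant depends on neither $n$ nor the photon-number bound.

With the choice (3), inequality (5) forces $W(s)<nx$ on average over messages. The rest of the energy is then a displacement known to Eve, which generates no key. Appendix C turns this observation into (4).

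### B. Pure-loss channels

For $N_0=0$, both sides of (4) are explicit. Write $\varphi(x)=x\ln(1+1/x)$.

**Result 2.** *For pure loss, whenever $s=s(x)<1-T$,*

$$f_T(x)\le K^*(C)\le\left(1+\frac{s}{1-T-s}\right)f_T(x). \tag{6}$$

*As $T\to0$, uniformly over all $N>0$ and $0\le C<C_{\max}$,*

$$K^*(C)=T\,[\varphi(x)+o(1)] . \tag{7}$$

Table I evaluates the gap in (6). For comparison, the separate capacity theorems give only $K^*\le f_T(N)$, and the gap they leave does not close as the loss grows.

**Table I.** Largest possible relative gain in key rate over the reference protocol, at equal classical rate and energy.

| $x$ | Separate capacity bounds ($N\gg x$, $T\ll1$) | Eq. (6), 40 dB | Eq. (6), 60 dB |
|---|---|---|---|
| 1 | 44% | 13.9% | 8.5% |
| 10 | 4.9% | 1.8% | 1.0% |
| 100 | 0.50% | 0.28% | 0.13% |

Two operating regimes follow from (7).

*Fixed transmitted energy.* Suppose that $N$ is fixed and $C=rC_{\max}$ with $0\le r<1$. Equation (1) gives $x\to(1-r)N$, so

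$$\lim_{T\to0}\frac{K^*(rC_{\max})}{T}=(1-r)N\,\ln\!\left(1+\frac1{(1-r)N}\right). \tag{8}$$

In this regime the two services compete for photons, and no encoding can avoid the competition.

*Fixed received energy.* Suppose instead that $TN$ is fixed, and choose $x=T^{-1/2}$. Then $C/C_{\max}\to1$ and $K^*/[-\ln(1-T)]\to1$. Both ultimate limits are reached on the same pulses.

Time multiplexing cannot do this. If a fraction $\theta$ of the pulses is reserved for key, then $K\le-\theta\ln(1-T)$ and $C\le(1-\theta)\,g(TN/(1-\theta))$. The second bound vanishes as $\theta\to1$.

## IV. SQCC with receiver-side photon-number sorting

We now fix the excess noise and set $\nu=\varepsilon/2$, so that $N_0=\nu T$. Plain reverse hashing then carries a penalty of order $\nu T\ln(1/T)$ and fails at sufficiently high loss.

To retain linear scaling, Bob first removes the classical displacement and groups his modes into blocks of $w$. He measures only the total photon number of each block and announces it. Reverse hashing follows.

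This measurement was used for pure loss by Winnel *et al.* [16]. It was applied to thermal noise, with numerical optimisation, by Mele *et al.* [17], and related photon-number methods appear in [18]. We add a closed-form rate valid for every block size and loss, derived in Appendix D.

**Result 3.** *Set $\tau=T/(1+N_0)$, $N_F=N_0(1+\tau x)$ and $N_B=Tx+N_0$. For every integer $w\ge1$, the classical rate (1) is achievable together with the key rate $\max\{0,K_w\}$, where*

$$K_w=f_\tau(x)+\frac{\ln(1-\tau)}{w}-N_F\ln w-N_B\,g\!\left(\frac{N_F}{N_B}\right). \tag{9}$$

*Public communication is needed only from Bob to Alice.*

For fixed $x$, $w$ and $\nu$,

$$\lim_{T\to0}\frac{K_w}{T}=\varphi(x)-\frac1w-\nu\ln w-(x+\nu)\,g\!\left(\frac{\nu}{x+\nu}\right). \tag{10}$$

For $\nu<1$, the repeaterless bound [9] is

$$\mathcal K\le-\ln(1-T)-\frac{N_0\ln T}{1-T}-g\!\left(\frac{N_0}{1-T}\right)
=T\left[1-\nu-\nu\ln\frac1\nu+o(1)\right]. \tag{11}$$

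Taking $w=\lceil1/\nu\rceil$ and $x=w/2$ makes (10) equal to $1-3\nu\ln(1/\nu)-O(\nu)$. The leading penalty for weak noise is therefore within a factor of three of the smallest possible.

As an example, take the operating point $T=10^{-6}$, $\varepsilon=0.03$ considered in [3]. Choose $N=10^6$, $x=32$ and $w=64$. Equations (1) and (9) give

$$C\approx1.38629-0.00036>0.9997\,C_{\max},$$

$$K_w\approx(0.9847-0.0156-0.0624-0.1300)\,T\approx0.777\,T .$$

The key rate is $1.12\,T$ bits per pulse, or 84% of the upper bound (11), which is $0.922\,T$ nats. Plain reverse hashing gives about $1.03\,T$ bits even at infinite squeezing.

At this loss, the ideal NLA of [3] operates with gain $G$ satisfying $G^2T=0.53$, success probability $1/G^2$ and effective transmissivity 0.31. The repeaterless bound for its effective channel caps its key rate at $-T\log_2(0.69)/0.53\approx1.01\,T$ bits, even with perfect reconciliation. Its classical bit-error rate is 0.475. This comparison concerns rates only, since the pulse energies and hardware differ.

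## V. Discussion

Equation (7) is exact to leading order. At fixed $T$ the gap in (6) remains, and we have not proved that $K^*(C)=f_T(x)$.

Equality does hold among protocols whose key rate is the reverse coherent information given the message, by the type of argument used in [7]. If the message-averaged input entropy is $ng(y)$, then (F3) bounds Bob's entropy below by $ng(Ty)$ and Eve's by $ng((1-T)y)$. The first bound forces $y\le x+o(1)$, and the second limits the rate to $f_T(y)$.

With excess noise, the standalone capacity $\mathcal K$ is itself unknown. Result 1 transfers any future upper or lower bound on it to SQCC. We do not claim that the two sides of (4) coincide in that case.

Our results are asymptotic and concern a known channel. The converse allows arbitrary interaction after decoding, but no feedback while a codeword is being sent. Phase noise is covered only when it is modelled as Gaussian excess noise, as in [2], [3]. The achieving protocols require squeezing, collective decoding and quantum memory. They are benchmarks for practical receivers rather than near-term designs.

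## VI. Conclusion

We have determined the optimal high-loss trade-off between classical data and secret key on an energy-limited pure-loss link, with an explicit error bound at finite loss. Displacing a Gaussian quantum signal by a classical codeword is optimal to leading order. With excess noise, we have bounded the trade-off by two standalone key capacities. At typical noise levels, most of the repeaterless bound is attainable together with almost all of the classical capacity, using finite energy and no noiseless amplifier.

## Appendix A: Derivation of the achievable rates

Bob's marginal for a displacement $\alpha$ is a thermal state with $Tx+N_0$ photons, displaced by $\sqrt T\alpha$. For a circular Gaussian prior with mean $|\alpha|^2$ equal to $N-x$, the Holevo information is (1).

At any smaller rate, the energy-constrained coding theorem [19] provides codewords $\alpha_M\in\mathbb C^n$ with $\|\alpha_M\|^2\le n(N-x)$. It also provides a measurement $\{\Pi_M\}$ with average error $\delta_n\to0$. The total transmitted energy is at most $nN$.

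Given $M$, the global state is a purification of $\Omega_x^{\otimes n}$ with known displacements on Bob's and Eve's modes. Bob applies the instrument with Kraus operators $\sqrt{\Pi_{M'}}$ and then displaces by $-\sqrt T\alpha_{M'}$.

Compare the result with the ideal state, in which $M'=M$ and the measurement causes no disturbance. The overlap is $\langle\sqrt{\Pi_M}\rangle\ge\langle\Pi_M\rangle$. The average trace distance, including Eve's systems, is therefore at most $\sqrt{2\delta_n}$.

In the ideal state Alice and Bob share $\Omega_x^{\otimes n}$, independently of $M$. Any key rate distillable from $\Omega_x$ is thus achievable together with (1). Equation (2) follows from (F1) for pure loss and from (F2) otherwise.

## Appendix B: Derivation of the entropy inequality

We attenuate Bob's beam to vacuum while increasing the heterodyne tap, and follow his average entropy. Conditioning on an increasingly accurate Gaussian observation is the idea behind stochastic localisation [20] and the relation between mutual information and estimation error [21]. Differentiating entropy along attenuation is also standard [22]. Inequality (5) comes from combining the two derivatives.

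### 1. Conditional states

Let $\rho$ be supported on states with at most $k_{\max}$ photons in total. This space is finite-dimensional and is preserved by the annihilation operators $a_j$. All traces below are taken on it.

Send a fraction $t$ of the beam to Bob, heterodyne a fraction $s$, and discard the rest. Write the heterodyne outcome as $z/\sqrt s$, with $z\in\mathbb C^n$. Let $\mathbb E_s$ denote the average over independent circular Gaussians with $\mathbb E_s|z_j|^2=s$. Relative to this measure, Bob's unnormalised conditional state is

$$R=t^{\hat N/2}\left[e^{(1-t-s)\mathcal A}\big(e^{\bar z\cdot a}\rho\,e^{z\cdot a^\dagger}\big)\right]t^{\hat N/2}. \tag{12}$$

Here $\hat N=\sum_ja_j^\dagger a_j$ and $\mathcal A(X)=\sum_ja_jXa_j^\dagger$.

To verify (12), apply the beamsplitters to $|\alpha)(\beta|$, where $|\alpha)=e^{\alpha\cdot a^\dagger}|0\rangle$. Bob receives $|\sqrt t\alpha)(\sqrt t\beta|$. The discarded beam contributes the factor $e^{(1-t-s)\bar\beta\cdot\alpha}$. The tap contributes $e^{\bar z\cdot\alpha+z\cdot\bar\beta}$ times the Gaussian density. Expanding in $\alpha$ and $\bar\beta$ gives (12) for all Fock matrix elements.

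The operator $R$ is a polynomial in $z$ and $\bar z$. Its trace $p(z)$ is positive and independent of $t$. Put $\omega=R/p$.

Reducing $t$ attenuates $\omega$. Hence $\operatorname{Tr}(a_j\omega)=\sqrt t\,\mu_j(z)$, where $\mu$ does not depend on $t$. With $b_j=a_j-\sqrt t\,\mu_j$, the residual energy is defined by

$$W(s)=\frac1t\,\mathbb E_s\Big[p\sum_j\operatorname{Tr}(b_j^\dagger b_j\,\omega)\Big]
=\operatorname{Tr}(\hat N\rho)-\mathbb E_s\big[p\,\|\mu\|^2\big]. \tag{13}$$

The record of a weaker tap can be produced from that of a stronger tap by rescaling and adding Gaussian noise. The weaker estimate $\mu$ is then a conditional expectation of the stronger one. By Jensen's inequality, $W$ is non-increasing.

### 2. Entropy derivatives

The identity $t^{\hat N/2}a_j=t^{-1/2}a_jt^{\hat N/2}$ gives

$$\partial_{\bar z_j}R=t^{-1/2}a_jR,\qquad \partial_{z_j}R=t^{-1/2}Ra_j^\dagger, \tag{14}$$

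$$\partial_sR=-\frac{\mathcal A(R)}t=-\sum_j\partial_{z_j}\partial_{\bar z_j}R,\qquad
\partial_tR=\frac{\tfrac12\{\hat N,R\}-\mathcal A(R)}{t}. \tag{15}$$

To handle zero eigenvalues, fix $\delta>0$ and define

$$S_\delta(\omega)=-\operatorname{Tr}[(\omega+\delta)\ln(\omega+\delta)],\qquad
\Phi(R)=p\,S_\delta(R/p),\qquad F(t,s)=\mathbb E_s\Phi(R).$$

The function $S_\delta$ is smooth on the compact set of states. The derivatives of $\Phi(R)$ used below therefore grow at most polynomially in $z$, and we may differentiate under the average.

Let $\omega$ have eigenvalues $\omega_k$ and eigenvectors $|k\rangle$. Set

$$c_{kl}=\omega_l\sum_j|\langle k|b_j|l\rangle|^2,\qquad
\Lambda_{kl}=\int_0^\infty\frac{d\xi}{(\omega_k+\delta+\xi)(\omega_l+\delta+\xi)} .$$

Then $\Lambda_{kl}(\omega_k-\omega_l)=\ln(\omega_k+\delta)-\ln(\omega_l+\delta)$. By (13), $\mathbb E_s[p\sum_{k,l}c_{kl}]=tW(s)$.

For the $t$-derivative, note that $p$ is constant, so $\partial_t\Phi=-\operatorname{Tr}[\partial_tR\,\ln(\omega+\delta)]$. Insert (15) and expand in the eigenbasis. Terms with $k=l$ vanish, which allows us to replace $a_j$ by $b_j$. This gives

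$$\partial_tF=\frac1t\,\mathbb E_s\Big[p\sum_{k,l}c_{kl}\Lambda_{kl}(\omega_k-\omega_l)\Big]. \tag{16}$$

For the $s$-derivative, the Gaussian measure obeys the heat equation, so

$$\partial_sF=\mathbb E_s\Big[\Big(\partial_s+\sum_j\partial_{z_j}\partial_{\bar z_j}\Big)\Phi(R)\Big].$$

By (15), the terms containing the first derivative of $\Phi$ cancel. Only the Hessian remains. The standard second derivative of the entropy, together with the homogeneity of $\Phi$, gives

$$\Phi''(X^\dagger,X)=-\frac1p\sum_{k,l}\Lambda_{kl}\,\big|\langle k|(X-\omega\operatorname{Tr}X)|l\rangle\big|^2 .$$

For $X=\partial_{\bar z_j}R$, equation (14) gives $X-\omega\operatorname{Tr}X=t^{-1/2}p\,b_j\omega$. Therefore

$$\partial_sF=-\frac1t\,\mathbb E_s\Big[p\sum_{k,l}c_{kl}\Lambda_{kl}\,\omega_l\Big]. \tag{17}$$

### 3. Integration

Follow the path $(t,s)=(T-r,\lambda r)$ for $0<r<T$. It is physical because $t+s\le\lambda T<1$. Equations (16) and (17) combine to give

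$$-\frac{dF}{dr}=\frac1t\,\mathbb E_s\Big[p\sum_{k,l}c_{kl}\,\Lambda_{kl}\big(\omega_k+(\lambda-1)\omega_l\big)\Big]. \tag{18}$$

Every term is non-negative and increases as $\delta\downarrow0$.

Only terms with $\omega_l>0$ contribute. Put $\psi(u)=u/(e^u-1)$, with $\psi(0)=1$. If $\omega_k>0$, the factor multiplying $c_{kl}$ tends to $u+\lambda\psi(u)$, where $u=\ln(\omega_k/\omega_l)$. If $\omega_k=0$, it diverges. In both cases its limit is at least $\kappa(\lambda)$.

The function $F$ is continuous at the ends of the path. At $r=0$ it equals $S_\delta(\mathcal N_{T,0}^{\otimes n}(\rho))$. At $r=T$ it equals $S_\delta$ of the vacuum, which vanishes as $\delta\downarrow0$. Integrating (18) and using monotone convergence, we obtain

$$S\big(\mathcal N_{T,0}^{\otimes n}(\rho)\big)\ge\kappa(\lambda)\int_0^TW(\lambda r)\,dr\ge\kappa(\lambda)\,T\,W(\lambda T).$$

This proves (5).

### 4. Choice of tap strength

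The function $\psi(u)=\frac u2\coth\frac u2-\frac u2$ is convex, because $(y\coth y)''=2(y\coth y-1)/\sinh^2y\ge0$. It is also decreasing, with $\psi'(0)=-1/2$.

For $v>0$, let $\ell=\ln(1+1/v)$. Then $\psi(\ell)=v\ell$ and $\psi'(\ell)=-v[(1+v)\ell-1]$.

Choose $\lambda=-1/\psi'(\ell)$. This exceeds 2 and decreases with $v$. By convexity, the minimum defining $\kappa(\lambda)$ lies at $u=\ell$. Since $v\ell\le1$,

$$\kappa(\lambda)=\ell+\frac{\ell}{(1+v)\ell-1}\;\ge\;\ell+1\;>\;\ell+\frac{\ln(1+v)}v=\frac{g(v)}v. \tag{19}$$

For $v=Tx$, the tap strength $\lambda T$ is exactly $s(x)$ in (3).

## Appendix C: Derivation of the trade-off results

Consider a sequence of protocols achieving $(C,K)$, and let $\rho_M$ be the transmitted state for message $M$.

We may assume bounded photon number at each $n$. Indeed, Alice can test whether the total exceeds $k_{\max}$ and send vacuum if it does. This does not increase the energy, and it changes the errors arbitrarily little as $k_{\max}\to\infty$.

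**Decoding limits the entropy.** Bob's average state has at most $TN+N_0$ photons per mode, so its entropy is at most $ng(TN+N_0)$. Fano's inequality and the Holevo bound, together with (1), give

$$\mathbb E_M\,S\big(\mathcal N_{T,N_0}^{\otimes n}(\rho_M)\big)\le n\,g(Tx+N_0)+o(n). \tag{20}$$

**Removing the noise.** We claim that

$$\mathbb E_M\,S\big(\mathcal N_{T,0}^{\otimes n}(\rho_M)\big)\le n\,g(Tx)+o(n). \tag{21}$$

For $N_0=0$ this is (20). Otherwise, write $\mathcal N_{T,N_0}=\mathcal N_{\eta,N_0}\circ\mathcal N_{T/\eta,0}$ with $T<\eta<1$. Let $ng(y_\eta)$ be the message-averaged entropy after the pure-loss stage.

Apply (F3) to the tensor product of these intermediate states over all messages. It shows that the left side of (20) is at least $ng(\eta y_\eta+N_0)$. At fixed $n$, the quantity $y_\eta$ is continuous in $\eta$, because the states lie in a finite-dimensional space. Letting $\eta\to1$ gives $y_1\le Tx+o(1)$, which is (21).

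**Entropy limits the residual energy.** Apply (5) to each $\rho_M$, with $\lambda T=s=s(x)$. Equation (21) and the strict inequality in (19) give, for all large $n$,

$$\mathbb E_M\,W_M(s)\le\frac{n\,g(Tx)+o(n)}{\kappa(\lambda)\,T}<nx. \tag{22}$$

The same slack covers classical rates slightly below $C$, so the conclusion extends to the closure of the achievable pairs.

**Reduction to standalone key generation.** Let $T'=T/(1-s)<1$. We construct a key protocol for $\mathcal N_{T',N_0}$ as follows.

1. Alice draws $M$ and prepares her original state.
2. She splits off a fraction $s$ of the beam, heterodynes it, and computes the estimate $\mu$ for $\rho_M$. She rounds it to a point $\mu'$ on a fine grid.
3. She displaces the remaining beam by $-\sqrt{1-s}\,\mu'$, sends it, and announces $M$ and $\mu'$.
4. Bob displaces by $\sqrt T\mu'$. The parties then continue with the original protocol.

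By (13), the mean transmitted energy is $(1-s)\left[\mathbb E_MW_M(s)+\mathbb E\|\mu-\mu'\|^2\right]$. By (22), a sufficiently fine grid keeps this below $n(1-s)x$.

Since $\mathcal N_{T,N_0}=\mathcal N_{T',N_0}\circ\mathcal N_{1-s,0}$, the state that Alice and Bob process is unchanged.

The tapped beam and the environment of $\mathcal N_{T',N_0}$ together form an environment for $\mathcal N_{T,N_0}$. The original Eve holds this environment, up to an isometry, and knows $M$. She could heterodyne the tap herself, compute $\mu'$, and displace her remaining modes. Doing so reproduces exactly the new Eve's systems, jointly with the keys. The new protocol is therefore at least as secure as the original one.

It follows that $K\le\mathcal K(T',N_0,(1-s)x)$. Equation (21) remains true with any $y\ge x$ in place of $x$, and so does the rest of the argument. Together with (2), this proves Result 1.

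**Pure loss.** The function $\varphi$ is increasing and concave, with $\varphi(0)=0$ and $\varphi\le1$. We have

$$f_T(x)=\int_{1-T}^1\frac{\varphi(\theta x)}{\theta}\,d\theta,\qquad
f_{T'}((1-s)x)=\int_{1-T}^1\frac{\varphi((\theta-s)x)}{\theta-s}\,d\theta .$$

The second integrand is at most $(1-T)/(1-T-s)$ times the first. With (F1) and (4), this proves (6).

The bounds $\theta\varphi(x)\le\varphi(\theta x)\le\varphi(x)$ give

$$T\varphi(x)\le f_T(x)\le-\ln(1-T)\,\varphi(x).$$

Fix $x_0>0$ and use the upper bound of Result 1 at $y=\max\{x,x_0\}$. Since $s(y)\le s(x_0)$, for all sufficiently small $T$ we have

$$\varphi(x)\le\frac{K^*(C)}T\le\frac{-\ln(1-T)}{T}\cdot\frac{1-T}{1-T-s(x_0)}\,\big[\varphi(x)+\varphi(x_0)\big].$$

The prefactor tends to one and depends on neither $N$ nor $C$. Letting $T\to0$ and then $x_0\to0$ proves (7).

## Appendix D: Derivation of the photon-number sorting results

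Write the channel as pure loss of transmissivity $\tau$, followed by a quantum-limited amplifier of gain $1+N_0$. For a block of $w$ copies of $\Omega_x$, define four total photon numbers:

- $k$, held by Alice;
- $l$, held by Bob;
- $m$, lost in the first stage;
- $j$, in the amplifier's idler modes.

They satisfy $l-j=k-m\ge0$, with $\mathbb E\,l=wN_B$ and $\mathbb E\,j=wN_F$. Let $d_k=\binom{k+w-1}{k}$ be the dimension of the $k$-photon subspace.

Bob measures and announces $l$, and Alice measures $k$ privately. The hashing inequality [23] states that one-way communication from Bob distils entanglement, and hence key, at the rate $S(A)-S(AB)$. Per block, this rate is

$$I=\mathbb E_{k,l}\big[S(A)_{k,l}-S(AB)_{k,l}\big].$$

The finite-dimensional theorem suffices here. Bob discards blocks with $l>l_{\max}$, and Alice replaces her modes by a flag when $k>k_{\max}$. The flagged blocks cost at most $\Pr(k>k_{\max})\ln d_{l_{\max}}$. The series for $I$ converges absolutely, since $\ln d_k\le k\ln w$. Letting $k_{\max}\to\infty$ and then $l_{\max}\to\infty$ recovers $I$.

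The block state is invariant under any passive interferometer on Bob's side combined with its complex conjugate on Alice's side. The $k$-photon subspace is irreducible under these interferometers. Schur's lemma then gives $S(A)_{k,l}=\ln d_k$.

Conditioning further on $j$ fixes $m$. The resulting state of $AB$ is purified by a space of dimension $d_md_j$. The entropy bound for mixtures now yields

$$I\ge\mathbb E\ln\frac{d_k}{d_m}-\mathbb E\ln d_j-H(j|l), \tag{23}$$

where $H$ is the Shannon entropy and we have used $H(j|k,l)\le H(j|l)$. We bound the three terms in turn.

**First term.** Alice's modes and the lost modes are thermal, with $x$ and $(1-\tau)x$ photons per mode. A product of identical thermal states is uniform within each photon-number subspace. Hence

$$\mathbb E\ln\frac{d_k}{d_m}=wf_\tau(x)-[H(k)-H(m)].$$

The conditional law $P(m|k)=\binom km(1-\tau)^m\tau^{k-m}$ satisfies $\sum_kP(m|k)=1/(1-\tau)$. Jensen's inequality therefore gives

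$$H(k)-H(m)=\mathbb E\ln\frac{P(m)}{P(k)}\le\ln\sum_{k,m}P(m|k)P(m)=-\ln(1-\tau).$$

**Second term.** Since $d_j\le w^j$, we have $\mathbb E\ln d_j\le wN_F\ln w$.

**Third term.** If $l=0$, then $j=0$. Let $q=\Pr(l\ge1)$, so that $q\le wN_B$. A non-negative integer variable with mean $y$ has entropy at most $g(y)$, and $q\,g(a/q)$ increases with $q$. Thus

$$H(j|l)\le q\,g\!\left(\frac{wN_F}{q}\right)\le wN_B\,g\!\left(\frac{N_F}{N_B}\right).$$

Substituting these bounds into (23) and dividing by $w$ gives (9). Appendix A shows that this rate is available together with (1), which proves Result 3.

## References

[1] B. Qi, "Simultaneous classical communication and quantum key distribution using continuous variables," *Phys. Rev. A* 94, 042340 (2016).

[2] B. Qi and C. C. W. Lim, "Noise analysis of simultaneous quantum key distribution and classical communication scheme using a true local oscillator," *Phys. Rev. Applied* 9, 054008 (2018).

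[3] N. Zaunders, Z. Wang, T. C. Ralph, R. Aguinaldo, and R. Malaney, "Quantum-amplified simultaneous quantum-classical communications," *Proc. IEEE QCNC* (2024), arXiv:2405.09127.

[4] N. Zaunders, Z. Wang, R. Malaney, R. Aguinaldo, and T. C. Ralph, "Enhanced simultaneous quantum-classical communications under composable security," arXiv:2505.03145 (2025).

[5] O. Erkilic, B. Shajilal, N. Zaunders, and T. C. Ralph, "Software-enhanced simultaneous quantum-classical communication protocol with Gaussian post-selection," arXiv:2510.13138 (2025).

[6] N. Zaunders and T. C. Ralph, "Generalised simultaneous transmission of arbitrary quantum states and classical information," arXiv:2606.03181; "Co-transmission of classical data and continuous-variable entanglement over a single quantum channel," arXiv:2607.25179 (2026).

[7] M. M. Wilde, P. Hayden, and S. Guha, "Information trade-offs for optical quantum communication," *Phys. Rev. Lett.* 108, 140501 (2012); "Quantum trade-off coding for bosonic communication," *Phys. Rev. A* 86, 062306 (2012).

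[8] V. Giovannetti, R. García-Patrón, N. J. Cerf, and A. S. Holevo, "Ultimate classical communication rates of quantum optical channels," *Nat. Photon.* 8, 796 (2014).

[9] S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, "Fundamental limits of repeaterless quantum communications," *Nat. Commun.* 8, 15043 (2017).

[10] S. Pirandola, "Energy-constrained two-way capacities of pure-loss and quantum-limited amplifier channels," arXiv:2610.06832 (2026).

[11] A. Falco, F. A. Mele, L. Lami, and V. Giovannetti, "Energy-constrained two-way capacities of the pure-loss channel," arXiv:2610.12365 (2026).

[12] S. Pirandola, M. Barber, L. Banchi, and G. Spedalieri, "Two-way quantum and secret-key capacities of bosonic channels," arXiv:2612.27191 (2026).

[13] S. Pirandola, R. García-Patrón, S. L. Braunstein, and S. Lloyd, "Direct and reverse secret-key capacities of a quantum channel," *Phys. Rev. Lett.* 102, 050503 (2009).

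[14] OpenAI, "The entropy photon-number inequality," preprint, github.com/openai/math (September 2026).

[15] T. M. Cover, "Broadcast channels," *IEEE Trans. Inf. Theory* 18, 2 (1972).

[16] M. S. Winnel, J. J. Guanzon, N. Hosseinidehaj, and T. C. Ralph, "Achieving the ultimate end-to-end rates of lossy quantum communication networks," *npj Quantum Inf.* 8, 129 (2022).

[17] F. A. Mele, L. Lami, and V. Giovannetti, "Maximum tolerable excess noise in continuous-variable quantum key distribution and improved lower bound on two-way capacities," *Nat. Photon.* 19, 329 (2025).

[18] M. Barber and S. Pirandola, "Beyond reverse coherent information in thermal-loss channels," arXiv:2612.37471 (2026); see also arXiv:2609.27792.

[19] A. S. Holevo, M. Sohma, and O. Hirota, "Capacity of quantum Gaussian channels," *Phys. Rev. A* 59, 1820 (1999).

[20] R. Eldan, "Thin shell implies spectral gap up to polylog via a stochastic localization scheme," *Geom. Funct. Anal.* 23, 532 (2013).

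[21] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory* 51, 1261 (2005).

[22] G. De Palma, D. Trevisan, and V. Giovannetti, "Gaussian states minimize the output entropy of the one-mode quantum attenuator," arXiv:1605.00441 (2016).

[23] I. Devetak and A. Winter, "Distillation of secret key and entanglement from quantum states," *Proc. R. Soc. A* 461, 207 (2005).
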